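\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\RES}{\mathsf{Res}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\flip}{\mathit{flip}}
\newcommand{\up}{\mathit{up}}
\newcommand{\down}{\mathit{down}}
\newcommand{\tok}{\mathit{tok}}
\newcommand{\wit}{\mathit{wit}}

\title{Resolution has no complexity gap for first-order principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the size of refutations, in Resolution and in its extension $\RES(s)$ to $s$-DNFs, of the CNFs which claim that a fixed first-order sentence without finite models has a model of size $n$. By Riis's gap theorem, the treelike Resolution complexity of such a family is polynomial or exponential, and it is exponential exactly when the sentence has an infinite model. We settle, in the negative, the question whether there is such a theorem for general Resolution.

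Our main result is that intermediate complexities occur at every scale. For every $s\geq 1$ and every polynomially bounded function $k(n)\geq 1$ computable in space $O(\log n)$, we give a sentence, with no built-in relations, which has Resolution refutations of size $n^{O(k(n))}$ and requires $\RES(s)$ refutations of size $n^{k(n)}$. This holds for the unary, the unary functional and the binary encoding.

We deduce that the set of sentences with polynomial-size Resolution refutations is $\Sigma^0_2$-complete. Hence no criterion like that of Riis can describe it. Finally, we observe that the gap also fails for Frege systems of every sufficiently large constant depth.
\end{abstract}

\section{Introduction}

A first-order sentence $\varphi$ without finite models, which we call a \emph{principle}, generates a sequence of contradictions $\varphi_n$, where $\varphi_n$ is a CNF describing a model of $\varphi$ on $n$ elements. The Pigeonhole and Ordering Principles arise in this way. Riis \cite{Riis} classified all such sequences for treelike Resolution. If $\varphi$ has no model at all, then $\varphi_n$ has refutations of size $n^{O(1)}$. If $\varphi$ has an infinite model, then it needs size $2^{\Omega(n)}$. His theorem thus provides both a \emph{gap} between two growth rates and a model-theoretic \emph{criterion} which tells them apart. Analogues are known for Lov\'asz--Schrijver and Sherali--Adams rank \cite{Dan}, for parameterized treelike Resolution \cite{DMS} and for treelike QBF Resolution \cite{BCDM}.

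For general Resolution the same criterion fails, since the Ordering Principle has infinite models and also short refutations \cite{Stal}. Dantchev and Riis \cite{DR} recovered a gap, between $n^{O(1)}$ and $2^{\Omega(n^\epsilon)}$, for the sentences that are relativised to a unary predicate. They also showed that there is no gap if the language has a built-in order. Kraj\'{\i}\v{c}ek \cite{KraComb} proposed to study the principles easy for a proof system through the structures definable in a fixed infinite structure. Dantchev and Martin showed that this cannot capture Resolution exactly, because its easy principles are not closed under relativisation \cite{DMrel}. They also gave sufficient conditions for short $\RES(s)$ refutations in terms of interpretations of the Ordering Principle \cite{DMlim}.

These results leave two questions open. Does Resolution have a gap on all first-order principles? And is there some other model-theoretic criterion for its easy ones? To our knowledge, no principle of intermediate Resolution complexity was known. We answer both questions.

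\subsection{Contributions}

Our main result (Theorem~\ref{thm:main}) concerns any constant $s$ and any polynomially bounded function $k(n)\geq 1$ computable in space $O(\log n)$. We construct a principle $\varphi$ such that, for all large $n$,
\[
n^{k(n)}\;<\;\mbox{$\RES(s)$ size of $\varphi_n$}\;\leq\;\mbox{Resolution size of $\varphi_n$}\;\leq\; n^{O(k(n))}.
\]
For instance, there are principles of Resolution complexity $n^{\Theta(\log n)}$, $n^{\Theta(\log\log n)}$ and $n^{\Theta(\log^* n)}$. There is also one whose complexity is polynomial when $n$ is prime and exponential otherwise. The principle depends on $s$, but the same principle serves for all three usual encodings of witnesses.

Intermediate complexities are easy to obtain for arbitrary families of CNFs by padding, and natural examples of complexity $n^{\Theta(k)}$ are known when $k$ is a second size parameter of the formula \cite{ALN}. Here the sentence is fixed and has no built-in relations. The value $k(n)$ has to be extracted from the size of the universe alone, by a proof system which cannot count.

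\subsubsection{Model-theoretic criteria}

By Riis's theorem and the completeness theorem, the principles easy for treelike Resolution form a recursively enumerable set. We prove that for Resolution, and for each $\RES(s)$, the corresponding set is $\Sigma^0_2$-complete (Theorem~\ref{thm:sigma}). So hardness is not equivalent to the existence of a model of any first-order theory obtained effectively from $\varphi$ (Corollary~\ref{cor:crit}).

\subsubsection{Bounded-depth Frege}

For each sufficiently large $d$ we give a principle whose depth-$d$ Frege complexity is superpolynomial and at most quasipolynomial (Theorem~\ref{thm:frege}). This case is much simpler, and follows from known bounds for the Pigeonhole Principle. The argument needs short refutations of the weak Pigeonhole Principle, which $\RES(s)$ does not have \cite{SBI}.

\subsection{Techniques and Organization}

Our principle describes a counter machine whose counters are subsets of the universe. The machine learns $n$ by filling a counter. It then climbs $4k(n)$ steps along a path and leaves a token at the top. Tokens propagate down the path, and there is no token at the bottom. A refutation can run the machine cheaply by filling the counters in the order $1,\ldots,n$, much as the refutation of the Ordering Principle in \cite{Stal} uses the order of the indices. Its main cost is that it must remember the path in order to come back down.

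For the lower bound we use random restrictions. Configurations, nodes of the path and tokens are long tuples of elements, and these are relativised to a conjunction of predicates as in \cite{DR,DMrel}. The elements stored in the counters are not relativised. The restriction leaves only a sparse set of tuples alive, which gives failure probabilities of the form $n^{-k}$ as in \cite{AMO,ALN}. To handle $s$-DNFs we iterate the alternative between many disjoint terms and a small cover. This comes from Segerlind, Buss and Impagliazzo \cite{SBI}, and was used inductively for binary encodings by Dantchev, Galesi and Martin \cite{DGM}. The point in our setting is that the resulting cover has size $n^{e}$ with $e$ \emph{independent of the length of the tuples}. For long tuples it therefore contains few live ones.

Section~\ref{sec:prelim} fixes the encodings and the machine model. Section~\ref{sec:rt} defines the principle and proves both bounds. Section~\ref{sec:crit} deals with criteria and Section~\ref{sec:frege} with bounded-depth Frege.

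\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and logarithms are to base $2$. An \emph{$s$-DNF} is a disjunction of \emph{terms}, each a conjunction of at most $s$ literals. The system $\RES(s)$ \cite{KraPHP} derives the empty clause from a CNF by weakening, $\wedge$-introduction and cut on $s$-DNFs. Resolution is $\RES(1)$. The \emph{size} of a refutation is its number of lines. Our lower bound uses only that each rule is sound and has at most two premises.

\subsection{Principles and their encodings}

We take principles in Skolem form, that is, as universally quantified conjunctions of clauses. The vocabulary is finite and consists of equality and uninterpreted relation and function symbols. Constants are functions of arity $0$.

A \emph{cell} is an expression $R(\vec x)$ or $f(\vec x)$ with $\vec x$ a tuple from $[n]$. Relation cells take values in $\{0,1\}$ and function cells in $[n]$. A \emph{structure} gives a value to every cell, and a \emph{fact} states that a certain cell has a certain value.

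To obtain $\varphi_n$, first flatten each clause of $\varphi$: working from the inside out, replace each subterm $f(\vec x)$ by a new universal variable $y$ and add the disjunct $f(\vec x)\neq y$. Then substitute elements of $[n]$ for the variables in all ways, and evaluate the equalities between elements. The resulting \emph{instances} are disjunctions of negated facts. Each relation cell is a propositional variable, and function cells are encoded in one of three ways.
\begin{enumerate}
\item The \emph{unary} encoding has a variable $F_{\vec x,y}$ for each fact $f(\vec x)=y$, and the auxiliary clauses $\bigvee_{y}F_{\vec x,y}$. This is the usual translation of the relational $\Pi_2$ sentence in which $f$ is a Skolem relation.
\item The \emph{unary functional} encoding also has the auxiliary clauses $\neg F_{\vec x,y}\vee\neg F_{\vec x,y'}$ for $y\neq y'$.
\item The \emph{binary} encoding (see \cite{DGM}) has $\lceil\log n\rceil$ variables for each function cell. A fact is a conjunction of literals on these, and auxiliary clauses forbid the unused codes.
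\end{enumerate}
The CNF $\varphi_n$ consists of the instances and the auxiliary clauses. Until Section~\ref{sec:frege} it may be in any of the three encodings. In each of them a structure induces a truth assignment which satisfies the auxiliary clauses. Each variable is determined by a single cell, and each cell has at most $n$ variables.

We describe Resolution refutations as strategies for Prover \cite{Pud}. A \emph{record} is a set of facts about distinct cells, and it stands for the clause which negates their conjunction. Prover starts from the empty record. She may forget facts, or query a cell and branch on its value, and she stops when her record falsifies an instance. A query to a cell already in the record is skipped. Forgetting corresponds to weakening, and a query to $O(n)$ resolution steps. So an acyclic strategy with $N$ nodes gives a refutation of size $O(nN)$.

\subsection{Counter programs}

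A \emph{program} $P$ has instructions $1,\ldots,q$ and counters $1,\ldots,c$. In its \emph{run on $n$} the counters range over $\{0,\ldots,n\}$. The run starts at instruction $1$ with all counters $0$. There are three kinds of instruction.
\begin{enumerate}
\item $\mathsf{move}(j,v,i',i'')$ tries to add $1$ to counter $j$ if $v=1$, and to subtract $1$ if $v=0$. If the result is in range, it makes the change and goes to $i'$. Otherwise it changes nothing and goes to $i''$.
\item $\mathsf{tick}(i')$ goes to $i'$.
\item $\mathsf{stop}$ ends the run.
\end{enumerate}
A run that stops never repeats a configuration, so it has at most $q(n+1)^c$ steps.

Call a function $k$ on the positive integers \emph{admissible} if it is computable in space $O(\log n)$ and there is an integer $b\geq 1$ with $1\leq k(n)\leq n^b$ for all $n\geq 2$.

\begin{lemma}
\label{lem:prog}
For every admissible $k$ there is a program which stops on every $n\geq 1$, and which ticks exactly $4k(n)$ times when $n\geq 2$. It can be constructed effectively from a Turing machine for $k$ and its space bound.
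\end{lemma}
\begin{proof}
This is the standard simulation of tapes by counters \cite{FMR}. The program obtains $n$ by increasing a counter until this fails, and stops if $n=1$. A counter holds $\lfloor\log n\rfloor$ bits, which are read and written by halving and doubling with the help of spare counters. So a constant number of counters simulate a tape of length $O(\log n)$. The program computes $4k(n)$ on this tape and counts down to zero, ticking once at each step of the countdown.
\end{proof}

\section{The Round Trip Principle}
\label{sec:rt}

Fix a program $P$ and an integer $m\geq 1$. A \emph{point} is an element of the universe and a \emph{name} is a $2m$-tuple of elements. We use $p,p'$ for points and $a,r,t$ for names. The relation symbols are
\[
G_1(a),\ldots,G_m(a),\qquad C_j(a,p)\ \ (j\in[c]),\qquad Q_i(a,r)\ \ (i\in[q]),\qquad T(t,r).
\]
The $G_l$ are the \emph{guards}, and $G(a)$ abbreviates $G_1(a)\wedge\cdots\wedge G_m(a)$. We read $C_j(a,p)$ as ``$p$ is in the $j$th counter of the memory $a$'', and write $C_j^1$ for $C_j$ and $C_j^0$ for $\neg C_j$. We read $Q_i(a,r)$ as ``the program is at instruction $i$ with memory $a$ on the node $r$'', and $T(t,r)$ as ``the token $t$ lies on $r$''.

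There is a point-valued function $\wit_i(a)$ for each $\mathsf{move}$ instruction $i$. There are also the name-valued terms
\[
o,\qquad \flip_j(a,p)\ \ (j\in[c]),\qquad \up(r),\qquad \tok(a,r),\qquad \down(t,r),
\]
each of which is given by $2m$ function symbols, one for each coordinate.

\begin{definition}[Round Trip Principle]
$\RT(P,m)$ is the conjunction of the universal closures of the following axioms, where every name variable is relativised to $G$ and point variables are not relativised.
\begin{enumerate}
\item[(A1)] $G$ holds of each of $o$, $\flip_j(a,p)$, $\up(r)$, $\tok(a,r)$ and $\down(t,r)$.
\item[(A2)] $\neg C_j(o,p)$, \ $Q_1(o,o)$ \ and \ $\neg T(t,o)$.
\item[(A3)] $C_j(\flip_j(a,p),p)\leftrightarrow\neg C_j(a,p)$, \ and \ $C_l(\flip_j(a,p),p')\leftrightarrow C_l(a,p')$ if $l\neq j$ or $p'\neq p$.
\item[(A4)] If instruction $i$ is $\mathsf{move}(j,v,i',i'')$, then
\[
Q_i(a,r)\wedge C_j^{1-v}(a,p)\rightarrow Q_{i'}(\flip_j(a,p),r),\qquad
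Q_i(a,r)\wedge C_j^{v}(a,\wit_i(a))\rightarrow Q_{i''}(a,r).
\]
\item[(A5)] If instruction $i$ is $\mathsf{tick}(i')$, then $Q_i(a,r)\rightarrow Q_{i'}(a,\up(r))$.
\item[(A6)] If instruction $i$ is $\mathsf{stop}$, then $Q_i(a,r)\rightarrow T(\tok(a,r),r)$.
\item[(A7)] $T(t,\up(r))\rightarrow T(\down(t,r),r)$.
\end{enumerate}
\end{definition}

Each axiom is a conjunction of clauses and has at most two name variables. The arguments of each cell consist of at most two names and at most one point. We call these names the \emph{names of the cell}, and also of each of its variables. The value of a function cell plays no part in determining its names.

\begin{lemma}
\label{lem:upper}
Suppose that $P$ stops on every $n$, after $\kappa(n)$ ticks. Then $\RT(P,m)$ has no finite model, and for $n\geq 2$ the CNF $\RT(P,m)_n$ has a Resolution refutation of size $n^{O(\kappa(n)+1)}$.
\end{lemma}
\begin{proof}
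For a sequence of names $\vec r=(r_0,\ldots,r_\ell)$, let $\mathrm{Path}(\vec r)$ consist of the facts $o=r_0$, $\up(r_h)=r_{h+1}$ for $h<\ell$, and $G(r_h)$ for $h\leq\ell$. Prover moves between records of two special forms.
\begin{enumerate}
\item Suppose that after $\theta$ steps the run is at instruction $i$, has counter values $x_1,\ldots,x_c$, and has ticked $\ell$ times. Then $\mathrm{Up}(\theta,\vec r,a)$ consists of $\mathrm{Path}(\vec r)$, $G(a)$, $Q_i(a,r_\ell)$, and the facts saying that $C_j(a,p)$ holds exactly for $p\leq x_j$.
\item For $\ell\leq\kappa(n)$, $\mathrm{Down}(\vec r,t)$ consists of $\mathrm{Path}(\vec r)$, $G(t)$ and $T(t,r_\ell)$.
\end{enumerate}
At each stage she first queries the value of one term. She then queries the relation cells of the next special record one by one. Each of these has a forced answer, in that the other answer falsifies an instance. Finally she forgets everything outside the new special record.

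She starts by querying $o=r_0$. Axioms (A1) and (A2) force $\mathrm{Up}(0,(r_0),r_0)$. From $\mathrm{Up}(\theta,\vec r,a)$ she proceeds according to the current instruction $i$.
\begin{itemize}
\item For a successful $\mathsf{move}(j,v,i',i'')$, let $p=x_j+v$. She queries $\flip_j(a,p)=a'$, and (A1), (A3) and (A4) force $\mathrm{Up}(\theta+1,\vec r,a')$.
\item For an unsuccessful $\mathsf{move}(j,v,i',i'')$, her record contains $C_j^v(a,p)$ for every $p$. She queries $\wit_i(a)$, and (A4) forces $\mathrm{Up}(\theta+1,\vec r,a)$.
\item For $\mathsf{tick}$, she queries $\up(r_\ell)=r'$, and (A1) and (A5) force $\mathrm{Up}(\theta+1,(\vec r,r'),a)$.
\item For $\mathsf{stop}$, she queries $\tok(a,r_\ell)=t$, and (A1) and (A6) force $\mathrm{Down}(\vec r,t)$.
\end{itemize}
From $\mathrm{Down}(\vec r,t)$ with $\ell>0$ she queries $\down(t,r_{\ell-1})=t'$, and (A1) and (A7) force $\mathrm{Down}((r_0,\ldots,r_{\ell-1}),t')$. When $\ell=0$ the record falsifies an instance of (A2).

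This strategy is acyclic and exists for every $n\geq 1$, so there is no finite model. There are at most $(q(n+1)^c+\kappa(n)+1)\cdot n^{2m(\kappa(n)+2)}$ special records, and each stage has $O(n^{2m+1})$ nodes.
\end{proof}

\subsection{$\RES(s)$ lower bounds for $\RT$}

Fix $s\geq 1$ and an admissible $k$ with $k(n)\leq n^b$. Let $P$ be the program from Lemma~\ref{lem:prog}. Define
\[
e_0=0,\qquad e_{h+1}=s(2e_h+4)+b+2,\qquad m=e_{2s}+1,
\]
and let $\varphi=\RT(P,m)$. Note that $m$ depends only on $s$ and $b$, that $m>s$, and that $m\geq 2b+2$. Throughout this subsection $n$ is sufficiently large, and we write $k$ for $k(n)$.

\begin{definition}[Random restriction]
Choose values for all cells independently. A guard cell is true with probability $1/n$, and every other cell is uniformly distributed. Let $\Lambda$ be the set of names that satisfy $G$, which we call \emph{live}. A cell is \emph{free} if it is not a guard cell and all its names are live. The restriction $\rho$ retains the values of the cells that are not free. A \emph{$\rho$-structure} is a structure that agrees with $\rho$.
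\end{definition}

Each name is live with probability $n^{-m}$, independently of the others. The cells of $o$ have no names, so they are always free. We say that $X\subseteq\Lambda$ \emph{supports} a formula $\mathcal D$ if $\mathcal D$ has the same value in any two $\rho$-structures that agree on all cells whose names lie in $X$.

\begin{theorem}
\label{thm:main}
For every $s\geq 1$ and every admissible $k$, the sentence $\varphi$ has no finite model. In each of the three encodings, and for all sufficiently large $n$, the CNF $\varphi_n$ has a Resolution refutation of size $n^{O(k(n))}$ and has no $\RES(s)$ refutation of size at most $n^{k(n)}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:upper} gives everything except the lower bound. Suppose that $\pi$ is a $\RES(s)$ refutation with at most $n^k$ lines. By Lemma~\ref{lem:cover} below and the union bound, with probability at least $1-2/n$ every line of $\pi$ has a support of size at most $k$. The number of live names is binomial with mean $n^{m}\geq n^{2b+2}$. By Chebyshev's inequality it is at least $n^{2b+1}$ with probability $1-o(1)$. So some $\rho$ has both properties, and this contradicts Lemma~\ref{lem:adv} below.
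\end{proof}

\begin{lemma}[Covering Lemma]
\label{lem:cover}
Every $s$-DNF $\mathcal D$ in the variables of $\varphi_n$ has a support of size at most $k$ with probability at least $1-2n^{-(k+1)}$.
\end{lemma}
\begin{proof}
Delete the terms of $\mathcal D$ that are false in every structure. Each remaining term has at most $2s$ names. Put $K=n^{s+b+1}$. Before choosing $\rho$, we construct sets of names $\emptyset=X_0\subseteq X_1\subseteq\cdots\subseteq X_{2s}$, and \emph{retire} some terms along the way.

In round $h=0,\ldots,2s-1$, consider the terms that are not yet retired and have a name outside $X_h$. The \emph{core} of such a term is the conjunction of those of its literals whose names all lie in $X_h$. Its \emph{remainder} is the nonempty set of its names outside $X_h$. Group the terms by their cores, and in each group choose a maximal family with pairwise disjoint remainders.
\begin{itemize}
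\item If the family has at least $K$ members, call the group \emph{rich} and retire all its terms.
\item Otherwise put the remainders of its members, at most $2sK$ names in all, into $X_{h+1}$.
\end{itemize}
By maximality, every term of a group that is not rich has a name in $X_{h+1}\setminus X_h$. So at the end every term is either retired or has all its names in $X:=X_{2s}$.

We show by induction that $|X_h|+1\leq n^{e_h}$. Let $B$ be the number of symbols of $\varphi$, which does not depend on $n$. There are $V\leq B(|X_h|+1)^2n^2$ variables whose names lie in $X_h$. So round $h$ has at most $(2V+1)^s\leq n^{s(2e_h+3)}$ groups, and
\[
|X_{h+1}|+1\;\leq\; n^{e_h}+2sK\,n^{s(2e_h+3)}\;=\;n^{e_h}+2s\,n^{e_{h+1}-1}\;\leq\; n^{e_{h+1}}.
\]
Thus $|X|\leq n^{m-1}$. Since $X$ does not depend on $\rho$,
\begin{equation}
\label{eq:rare}
\Pr\bigl[\,|X\cap\Lambda|>k\,\bigr]\;\leq\;(|X|\,n^{-m})^{k+1}\;\leq\; n^{-(k+1)}.
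\end{equation}

Now take a rich group from round $h$ and a term $\tau$ of its chosen family. Call a cell of $\tau$ \emph{outer} if it has a name outside $X_h$. There are at most $s$ outer cells. Fix a structure that satisfies $\tau$. For each name in the remainder of $\tau$, select one of its guard cells that is not an outer cell of $\tau$. This is possible because $m>s$.

Let $E_\tau$ be the event that the random choice gives the outer cells their values in the fixed structure and makes the selected guards false. Every value of every cell has probability at least $1/n$, so
\[
\Pr[E_\tau]\;\geq\; n^{-s}(1-1/n)^{2s}\;\geq\; n^{-s}/2 .
\]
If $E_\tau$ occurs then no outer cell is free. Hence $\tau$ is equivalent to its core in all $\rho$-structures.

Each cell involved in $E_\tau$ has a name outside $X_h$, and all its names outside $X_h$ are in the remainder of $\tau$. So the events $E_\tau$ for the members of the family involve disjoint sets of cells, and they are independent. The probability that none of them occurs is at most $\exp(-Kn^{-s}/2)=\exp(-n^{b+1}/2)$. There are at most $2s\,n^{m}$ rich groups in all, and $k\leq n^b$. So the probability that this happens for some rich group is at most
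\begin{equation}
\label{eq:rich}
2s\,n^{m}\exp(-n^{b+1}/2)\;\leq\; n^{-(k+1)}.
\end{equation}

Suppose that neither of the events bounded in (\ref{eq:rare}) and (\ref{eq:rich}) occurs. In $\rho$-structures the disjunction of each rich group is then equivalent to its core, because all its terms imply the core and one of them is equivalent to it. So $\mathcal D$ is equivalent to the disjunction of these cores and of the terms that were never retired. This formula involves only cells whose names lie in $X$. Those that have a name outside $\Lambda$ are fixed by $\rho$. Therefore $X\cap\Lambda$ supports $\mathcal D$.
\end{proof}

It remains to rule out refutations in which every line has a small support. Fix $\rho$ with $|\Lambda|\geq n^{2b+1}$. We describe a family of positions for Adversary that is closed under restriction and extension, in the manner of \cite{AD}. Adversary is truthful about the run of the program. He allows a token on a node only if the part of the path that he currently holds does not connect this node to the bottom.

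\begin{definition}[Positions]
Let $X\subseteq\Lambda$ with $|X|<4k$. A \emph{position on $X$} gives a value to every function cell whose names lie in $X$, in such a way that the name-valued terms take values in $\Lambda$. Let $Y$ consist of $X$ and the values of these terms. The position also specifies a relation $T$ on $Y$ and, for each $a\in Y$, an integer \emph{level} $\lambda(a)\geq 0$ and sets $S_1(a),\ldots,S_c(a)\subseteq[n]$. For $a,r\in Y$ we declare that:
\begin{itemize}
\item $C_j(a,p)$ holds iff $p\in S_j(a)$;
\item $Q_i(a,r)$ holds iff at some moment the run of $P$ on $n$ is at instruction $i$, has counter values $|S_1(a)|,\ldots,|S_c(a)|$, and has ticked exactly $\lambda(r)$ times;
\item $r$ is \emph{grounded} iff there are $r_0,\ldots,r_\ell=r$, with $\ell\geq 0$, such that $\lambda(r_0)=0$ and, for all $h<\ell$, $r_h\in X$ and $\up(r_h)=r_{h+1}$.
\end{itemize}
We require the following for all $a,r,t\in X$ and $p\in[n]$.
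\begin{enumerate}
\item[(P1)] $\lambda(o)=0$ and all the sets $S_j(o)$ are empty.
\item[(P2)] $\flip_j(a,p)$ has the same sets as $a$, except that the membership of $p$ in $S_j$ is reversed.
\item[(P3)] If instruction $i$ is $\mathsf{move}(j,v,i',i'')$ and some point satisfies $C_j^{1-v}(a,\cdot)$, then $\wit_i(a)$ is such a point.
\item[(P4)] $\lambda(\up(r))=\lambda(r)+1$.
\item[(P5)] The implications (A6) and (A7) hold.
\item[(P6)] No pair in $T$ has a grounded second component.
\end{enumerate}
\end{definition}

A \emph{completion} of a position is a $\rho$-structure that agrees with it on the function cells with names in $X$ and on the $C_j$, $Q_i$ and $T$ cells with names in $Y$. All these cells are free, so completions exist.

\begin{lemma}[Extension Lemma]
\label{lem:ext}
There is a position on $\emptyset$. Every position on a set $X$ has the following properties.
\begin{enumerate}
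\item[$(i)$] It restricts to a position on any $X'\subseteq X$.
\item[$(ii)$] It extends to a position on any $X'$ with $X\subseteq X'\subseteq\Lambda$ and $|X'|<4k$.
\item[$(iii)$] Its completions satisfy (A1)--(A7) whenever the name variables take values in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a position on $\emptyset$, let $o$ be any live name, give it level $0$ and empty sets, and let $T$ be empty.

For $(i)$, keep the function cells with names in $X'$ and restrict the other data to the corresponding subset of $Y$. Conditions (P1)--(P5) are inherited. So is (P6), because a name that is grounded after the restriction was grounded before it.

For $(ii)$ it suffices to treat $X'=X\cup\{z\}$ with $z\notin X$. If $z\notin Y$, give it level $0$ and empty sets. Choose each $\wit_i(z)$ according to (P3). Call a name-valued term \emph{new} if its names lie in $X'$ and include $z$. Give the new terms pairwise distinct \emph{fresh} values from $\Lambda\setminus(Y\cup\{z\})$. There are enough of these, since a position uses only $O(kn+k^2)=O(n^{2b})$ names. The fresh names receive the sets and levels demanded by (P2) and (P4), and otherwise empty sets and level $0$. Now (P1)--(P4) hold.

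The only new value of $\up$ is fresh, so it lies outside $X'$ and can only be the last member of a grounding sequence. Hence no name of $Y$ becomes grounded. For each new term $\tok(a,r)$ or $\down(t,r)$ such that $r$ is not grounded, add the pair $(t',r)$ to $T$, where $t'$ is the value of the term. Add no other pairs. Then (P6) holds.

We check (P5). All the added pairs have a fresh first component. So the cases of (A6) and (A7) with both names in $X$ remain true. Consider the cases that involve $z$.
\begin{itemize}
\item If the premise of (A6) holds, then $\lambda(r)=4k$. If $r$ were grounded, then by (P4) the set $X'$ would contain names of all the levels $0,\ldots,4k-1$. This is impossible since $|X'|<4k$.
\item If the premise of (A7) holds, then $\up(r)$ is not grounded, by (P6). Since $r\in X'$, it follows that $r$ is not grounded either.
\end{itemize}
In both cases $r$ is not grounded, so the pair required by the conclusion was added to $T$.

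For $(iii)$, (A1) holds because $Y\subseteq\Lambda$. Axiom (A2) follows from (P1) and (P6), since $o$ is grounded. Axiom (A3) is (P2), and (A6) and (A7) are (P5). For (A4) and (A5), assume $Q_i(a,r)$ and consider the moment of the run that witnesses it.

Let instruction $i$ be $\mathsf{move}(j,v,i',i'')$. If $C_j^{1-v}(a,p)$ holds, then the move succeeds. By (P2) the new counter values are the sizes of the sets of $\flip_j(a,p)$, so $Q_{i'}(\flip_j(a,p),r)$ holds. If $C_j^v(a,\wit_i(a))$ holds, then by (P3) every point satisfies $C_j^v(a,\cdot)$. So the move fails and $Q_{i''}(a,r)$ holds. Finally, if instruction $i$ is $\mathsf{tick}(i')$, then $Q_{i'}(a,\up(r))$ holds by (P4).
\end{proof}

\begin{lemma}
\label{lem:adv}
If $|\Lambda|\geq n^{2b+1}$, then every $\RES(s)$ refutation of $\varphi_n$ contains a line with no support of size at most $k$.
\end{lemma}
\begin{proof}
Suppose that each line $\mathcal D$ has a support $X_{\mathcal D}$ of size at most $k$. Call $\mathcal D$ \emph{bad} if some position on $X_{\mathcal D}$ has a completion that falsifies $\mathcal D$. By the definition of support, all completions of that position then falsify $\mathcal D$. The empty clause is bad, since by Lemma~\ref{lem:ext} there is a position on its support. Let $\mathcal D$ be the first bad line, and fix a position that witnesses this.

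Suppose that $\mathcal D$ is derived from earlier lines $\mathcal D_1$ and $\mathcal D_2$, possibly equal. Extend the position to $X_{\mathcal D}\cup X_{\mathcal D_1}\cup X_{\mathcal D_2}$, which has at most $3k$ elements, and take a completion. It falsifies $\mathcal D$, so by soundness it falsifies some $\mathcal D_i$. It is also a completion of the restriction to $X_{\mathcal D_i}$. Thus $\mathcal D_i$ is bad, contrary to the choice of $\mathcal D$.

So $\mathcal D$ is a clause of $\varphi_n$. Auxiliary clauses are true in every structure, so $\mathcal D$ is an instance of an axiom. Let $Z$ be the set of the at most two names substituted for the name variables of this axiom. Any structure that falsifies $\mathcal D$ violates the axiom at these names. The axiom is relativised to $G$, so $Z\subseteq\Lambda$. Extend the position to $X_{\mathcal D}\cup Z$, which has at most $k+2<4k$ elements. Its completions still falsify $\mathcal D$, contrary to Lemma~\ref{lem:ext}$(iii)$.
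\end{proof}

\section{Model-theoretic criteria for Resolution}
\label{sec:crit}

Fix $s\geq 1$ and one of the three encodings. Call a principle $\varphi$ \emph{easy} if there is a constant $C$ such that $\varphi_n$ has a $\RES(s)$ refutation of size at most $n^C$ for every $n\geq 2$. Call it \emph{hard} otherwise.

\begin{theorem}
\label{thm:sigma}
The set of easy principles is $\Sigma^0_2$-complete, under a reduction that produces only sentences without finite models.
\end{theorem}
\begin{proof}
Having no finite model is a $\Pi^0_1$ property, and the existence of a refutation of $\varphi_n$ of a given size is decidable. So the set is in $\Sigma^0_2$.

The set of Turing machines $M$ that halt on only finitely many inputs is $\Sigma^0_2$-complete \cite{Soare}. Given $M$, let
\[
k_M(n)=1+\bigl|\{x\leq\log n : M \mbox{ halts on $x$ within $\log n$ steps}\}\bigr|.
\]
This function is admissible with $b=2$, and a machine for it, with its space bound, can be computed from $M$. So we can compute the corresponding principle of Theorem~\ref{thm:main}. If $M$ halts on finitely many inputs, then $k_M$ is bounded and the principle is easy. Otherwise $k_M(n)$ tends to infinity and the principle is hard.
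\end{proof}

\begin{corollary}
\label{cor:crit}
No algorithm assigns to each principle $\varphi$ a recursively enumerable first-order theory $\Gamma_\varphi$, possibly in a larger language, so that $\varphi$ is hard if and only if $\Gamma_\varphi$ has a model.
\end{corollary}
\begin{proof}
Given such an algorithm, we could search for a proof of a contradiction from $\Gamma_\varphi$. Together with the reduction of Theorem~\ref{thm:sigma}, this would make a $\Sigma^0_2$-complete set recursively enumerable.
\end{proof}

For treelike Resolution, Riis's theorem says that $\Gamma_\varphi=\{\varphi\}$ is such an assignment.

\section{The case of bounded-depth Frege}
\label{sec:frege}

In this section we use the unary encoding, and size counts symbols. We need two known results.
\begin{enumerate}
\item For each $d$ there is $\delta>0$ such that, for large $N$, depth-$d$ Frege refutations of the functional Pigeonhole Principle with $N$ pigeons and $N-1$ holes have size at least $2^{N^\delta}$ \cite{KPW,PBI}.
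\item The Pigeonhole Principle with $2n$ pigeons and $n$ holes has constant-depth Frege refutations of size $2^{(\log n)^{O(1)}}$ \cite{MPW}.
\end{enumerate}

\begin{theorem}
\label{thm:frege}
For every sufficiently large $d$ there is a principle $\psi$ such that the depth-$d$ Frege complexity of $\psi_n$ is at least $n^{\Omega(\log n)}$ and at most $2^{(\log n)^{O(1)}}$.
\end{theorem}
\begin{proof}
Let $g$ be a constant to be chosen. The sentence $\psi$ has a unary relation $U$, a binary relation $E$, a constant $o$ and a binary function $f$, with the axioms
\[
\neg E(o,p),\qquad U(p)\wedge U(p')\rightarrow\bigl(E(f(x,p),p')\leftrightarrow (E(x,p')\vee p'=p)\bigr).
\]
It also says that a $g$-tuple $\vec z$ of constants lies in $U^g$, and that a $g$-tuple $\pi$ of $g$-ary functions maps $U^g$ injectively into $U^g\setminus\{\vec z\}$. This last part excludes finite models.

For the lower bound, let $\ell=\lfloor\log n\rfloor$ and set $U=[\ell]$. Since $2^\ell\leq n$, the elements of $[n]$ can code all the subsets of $U$. So we can fix $E$, $o$ and $f$ to satisfy the displayed axioms. Fix $\vec z\in U^g$, and fix $\pi$ arbitrarily outside $U^g$. For $\vec x\in U^g$, replace the variable for $\pi_i(\vec x)=y$ by the disjunction of the pigeonhole variables $P_{\vec x,\vec y}$ with $\vec y\in U^g\setminus\{\vec z\}$ and $y_i=y$.

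Every clause of $\psi_n$ now has a derivation of size $n^{O(1)}$ from the functional Pigeonhole Principle with $\ell^g$ pigeons, and its depth does not depend on $g$. So if $\psi_n$ has a depth-$d$ refutation of size $S$, then $(nS)^{O(1)}\geq 2^{\ell^{g\delta}}$, where $\delta>0$ depends only on $d$. Taking $g\geq 2/\delta$ gives $S\geq n^{\Omega(\log n)}$.

For the upper bound, let $L=\lceil\log n\rceil+1$. Branch on $U(1),U(2),\ldots$ until either $L$ elements of $U$ have been found or $U$ is completely known. This gives $n^{O(\log n)}$ cases. If $U$ is known and $|U|<L$, then querying $\vec z$ and all values of $\pi$ on $U^g$ gives a contradiction in size $n^{O(L^g)}$.

Otherwise we have a set $Z\subseteq U$ with $|Z|=L$. For $A\subseteq Z$ and $x\in[n]$ put
\[
H_{A,x}=\bigwedge_{p\in A}E(x,p)\wedge\bigwedge_{p\in Z\setminus A}\neg E(x,p).
\]
For $A\neq A'$, the conjunctions $H_{A,x}$ and $H_{A',x}$ contain opposite literals. The formulas $\bigvee_x H_{A,x}$ follow from the displayed axioms by induction on $|A|$, in total size $n^{O(1)}$. We have thus derived the pigeonhole axioms for $2^L\geq 2n$ pigeons and $n$ holes, and we apply the refutation of \cite{MPW}. The depth of the whole refutation does not depend on $g$.
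\end{proof}

\end{document}
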